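\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\mods}{\text{-}\mathrm{Mod}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\vN}{\mathrm{vN2}}
\newcommand{\WCat}{\mathrm{W^*Cat}}
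\newcommand{\W}{\mathrm{W}^*}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Representations of the bicategory of\\ von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henriques, Nivedita, and Penneys showed that $A\mapsto A\mods$ is an equivalence of bi-involutive bicategories from von Neumann algebras to complete $\W$-categories. We prove that it is the only equivalence, up to complex conjugation, even if one forgets the linear structure and both involutions. More generally, on any full sub-bicategory, the continuous non-degenerate $2$-functors to $\W$-categories are exactly the amplifications
\[
A\,\mapsto\,(A\ot N)\mods .
\]
In particular, the tensor category $\Bim(A)$ determines $A$ up to Morita equivalence. Non-degeneracy cannot be dropped, even for bi-involutive $2$-functors.
\end{abstract}

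\section{Introduction}

Von Neumann algebras, bimodules, and intertwiners form a bicategory $\vN$. Complete $\W$-categories that admit a set of generators form a bicategory $\WCat$. Building on \cite{Rie74,GLR85,Yam07}, Henriques, Nivedita, and Penneys proved in \cite[Thm~A]{HNP24} that
\[
\Mod:\vN\to\WCat,\qquad A\mapsto A\mods,
\]
is an equivalence of bi-involutive bicategories. If complete $\W$-categories are categorified Hilbert spaces, then $\Mod$ is the analog of the defining representation of $B(H)$. The purpose of this paper is to determine the other representations.

Throughout, $S$ is a non-empty class of non-zero von Neumann algebras, and $\vN_S\subset\vN$ is the full sub-bicategory on $S$. The class may consist of all algebras, or of a single algebra $A$, in which case $\vN_S$ is the tensor category $\Bim(A)$. A \emph{representation} of $\vN_S$ is a $2$-functor $\vN_S\to\WCat$ of underlying bicategories. Each von Neumann algebra $N$ gives one, the \emph{amplification}
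\[
\Amp_N(A):=(A\ot N)\mods,\qquad \Amp_N({}_BX_A):=X\boxtimes_A-.
\]
A representation is \emph{continuous} if it is linear and ultraweakly continuous on $2$-morphisms. It is \emph{non-degenerate} if it preserves faithful $1$-morphisms and dominant $1$-morphisms. Neither condition mentions the involutions. Our first result is:

\begin{thmalpha}\label{thm:A}
For every $S$, the assignment $N\mapsto\Amp_N$ is an equivalence from $\vN$ to the bicategory $\Rep_S$ of continuous non-degenerate representations of $\vN_S$, transformations, and modifications. It is also an equivalence onto the sub-bicategory of unitary representations and unitary transformations. Its composite with evaluation at any $A\in S$ is bi-involutive.
\end{thmalpha}

A complete $\W$-category has an essentially unique continuous action of $\Hilb$, so $\Rep_{\{\C\}}\simeq\WCat$. The case $S=\{\C\}$ of Theorem~\ref{thm:A} is therefore \cite[Thm~A]{HNP24}, which we use in the proof. For representations that are bijective on $2$-morphisms, no other hypothesis is needed:

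\begin{thmalpha}\label{thm:B}
Let $\Phi$ be a representation of $\vN_S$ that is bijective on $2$-morphisms. Then $\Phi$ is equivalent to exactly one of $\Amp_N$ and its complex conjugate, for a factor $N$ that is unique up to Morita equivalence. It is an equivalence on hom-categories if and only if $N$ is of type $\mathrm I$.

In particular, every equivalence of underlying bicategories $\vN\to\WCat$ is equivalent to $\Mod$ or to its complex conjugate.
\end{thmalpha}

Taking $S=\{A\}$, we find that every linear monoidal equivalence $\Bim(A)\to\Bim(B)$ is conjugation by an invertible bimodule (Corollary~\ref{cor:Morita}).

One would like to remove non-degeneracy from Theorem~\ref{thm:A}, at least for bi-involutive representations. This is impossible, and the last theorem locates the obstruction. Call a representation \emph{singular} if it kills all the coarse bimodules $L^2B\otimes L^2A$.

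\begin{thmalpha}\label{thm:C}
Let $\Phi$ be a continuous representation of $\vN_S$.\\[1mm]
{\it (i)} There are subrepresentations $\Phi_0\subset\Phi_1\subset\Phi$ such that $\Phi_0$ and $\Phi/\Phi_1$ are singular and $\Phi_1/\Phi_0$ is equivalent to an amplification. If $\Phi$ is bi-involutive, it is the orthogonal direct sum of $\Phi_1$, which is then equivalent to an amplification, and a singular representation.\\[1mm]
{\it (ii)} If $S$ contains all factors, and $\Phi$ sends every factor to a category with centre $\C$, then $\Phi\simeq\Amp_N$ for a factor $N$.\\[1mm]
{\it (iii)} There exists a non-zero continuous bi-involutive singular representation of $\vN$.
\end{thmalpha}

We do not classify the singular representations.

Monoidal equivalences between bimodule categories of rings were studied by Takeuchi \cite{Tak87}. In that setting Corollary~\ref{cor:Morita} has no analog: bimodules over the quaternions, relative to $\mathbb R$, are monoidally equivalent to real vector spaces. For a single factor $A$, the computation of the unitary transformations $\Mod\Rightarrow\Mod$ amounts to the bicommutant theorem of \cite{HP17} for the trivial fusion category; see \cite{Chi20} for algebraic versions. Automatic compatibility with involutions was proved for equivalences of unitary fusion categories in \cite{Reu19}, and for fully faithful unitary representations of semisimple rigid $\mathrm C^*$-tensor categories in \cite{HP20}. Those arguments use duals, which most bimodules do not have. We use coarse bimodules instead. The main analytic step, Lemma~\ref{lem:technical}, is a non-self-adjoint relative of the Ge--Kadison splitting theorem \cite{GK96}. The idea of removing a positive cocycle after a polar decomposition also occurs in \cite{Reu19}.

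\paragraph{\large Table of analogies}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{7.4cm}|p{7.4cm}}
\hline
The algebra $B(H)$. & The bicategory $\vN_S$.\\ \hline
Rank one operators. & Coarse bimodules.\\ \hline
Normal representations are multiples of $H$. & Theorem~\ref{thm:A}.\\ \hline
Automorphisms are inner. & Theorem~\ref{thm:B}.\\ \hline
Normal and singular parts. & Theorem~\ref{thm:C}{\it (i)}.\\ \hline
Representations of the Calkin algebra. & Theorem~\ref{thm:C}{\it (iii)}.\\ \hline
\end{tabular}
\end{center}

\paragraph{\large Summary of notations and definitions:}
\begin{itemize}\setlength{\itemsep}{-1mm}
\item[-] Faithful and dominant $1$-morphisms; the centre $Z(C)$ \hfill Section~\ref{sec:background}
\item[-] Continuous functors \hfill Definition~\ref{def:continuous}
\item[-] Transformations, unitarity, the notation $X\cdot m$ \hfill Definition~\ref{def:rep}
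\item[-] $\Omega_{B,A}$\; The coarse bimodule \hfill Equation~\eqref{eq:coarse}
\item[-] Vectors of a representation \hfill Definition~\ref{def:vector}
\item[-] Subrepresentations and quotients \hfill Section~\ref{sec:singular}
\end{itemize}

\section{Von Neumann algebras and \texorpdfstring{$\W$}{W*}-categories}\label{sec:background}

This section lists the known results that we use. We work in a fixed universe, so that $2$-functors between large bicategories make sense. A $2$-functor preserves composition up to coherent isomorphism. Our $\W$-categories are complete and have a generator, and a \emph{$\W$-functor} is a normal linear $*$-functor. Natural transformations between $\W$-functors commute with direct sums, so they are automatically bounded. We put $\Hom_{\vN}(A,B)=\Bim(B,A)$. The $2$-functors that we consider all send the zero algebra to the zero category, so nothing is lost by leaving it out of $S$.

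For an object $c$ and a Hilbert space $V$, we write $c\otimes V$ for the corresponding multiple of $c$. A vector $v\in V$ gives a morphism $\id\otimes v:c\to c\otimes V$. The object $c$ is a generator if and only if every object is a summand of a multiple of $c$. The generators of $A\mods$ are the faithful modules.

\begin{thm}[{\cite[\S\S3, 4, 7]{HNP24}}]\label{thm:HNP}
{\it (i)} $\Mod:\vN\to\WCat$ is an equivalence of bi-involutive bicategories. The adjoint of $X\boxtimes_A-$ is $\overline X\boxtimes_B-$.

{\it (ii)} Let $c\in C$ be a generator and let $d\in D$. A normal unital $*$-homomorphism $\End(c)\to\End(d)$ extends to a $\W$-functor $C\to D$ with $c\mapsto d$. This functor is an equivalence if the homomorphism is bijective and $d$ is a generator.
\end{thm}

Here the adjoint $F^\dagger$ is defined by natural unitaries $\langle Fc,d\rangle\cong\langle c,F^\dagger d\rangle$, where
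$\langle a,b\rangle=p_bL^2(\End(a\oplus b))p_a$
is the $\Hilb$-valued inner product. One has $\langle a,b\rangle=0$ if and only if $\Hom(a,b)=0$.

The \emph{centre} of $C$ is $Z(C):=\End(\id_C)$. A bimodule ${}_BX_A$ is \emph{faithful} if $A$ acts faithfully on it, and \emph{dominant} if $B$ does. By Theorem~\ref{thm:HNP}{\it (i)}, the corresponding conditions on a $\W$-functor $F:C\to D$ read
\begin{equation}\label{eq:faithful}
\begin{aligned}
F\text{ is faithful}&\iff \id_F\circ z\ne0\ \text{ for all non-zero }z\in Z(C),\\
F\text{ is dominant}&\iff z\circ\id_F\ne0\ \text{ for all non-zero }z\in Z(D),
\end{aligned}
\end{equation}
where $\circ$ is horizontal composition. Faithful functors are those that are injective on morphisms, or equivalently kill no non-zero object. Dominant functors are those that send generators to generators.

\begin{thm}[{\cite{Oka68}; see also \cite[\S4.1]{Sak71}}]\label{thm:Okayasu}
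An isomorphism of complex algebras $M\to P$ between von Neumann algebras has the form $\Ad(r)\circ\theta$, where $\theta$ is a $*$-isomorphism and $r\in P$ is positive and invertible. In particular, it is ultraweakly continuous.
\end{thm}

\begin{thm}[\cite{Kap54}]\label{thm:Kaplansky}
A ring isomorphism between semisimple complex Banach algebras with no non-zero finite dimensional direct summand is $\mathbb R$-linear.
\end{thm}

An algebra $P\subset B(\cH)$ is \emph{similar to a von Neumann algebra} if $rPr^{-1}$ is a von Neumann algebra for some invertible $r$. By polar decomposition, $r$ may be taken positive. For ultraweakly closed algebras, $\ot$ denotes the ultraweak closure of the algebraic tensor product. The \emph{slices} of an operator $x$ on $\cH\otimes K$ are the operators $(\id\otimes\omega)(x)$, for $\omega$ a normal functional on $B(K)$. If $\omega$ is a state and $x$ is positive and invertible, then so is the slice. After conjugating by $r\otimes1$, Tomita's commutation theorem gives:

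\begin{lem}\label{lem:slice}
Let $P\subset B(\cH)$ be similar to a von Neumann algebra, and let $E\subset B(K)$ be a von Neumann algebra. An element of $B(\cH)\ot E$ whose slices lie in $P$ belongs to $P\ot E$. \hfill$\square$
\end{lem}

\section{Representations: basic properties}

\begin{defn}\label{def:continuous}
A functor between $\W$-categories is \emph{continuous} if it is linear and ultraweakly continuous on hom-spaces. It need not preserve $*$.
\end{defn}

The next lemma is proved for $\W$-functors in \cite[\S3]{HNP24}.

\begin{lem}\label{lem:continuous}
Let $F,G:C\to D$ be continuous functors.

{\it (i)} There is a unique isomorphism $\beta:F(c)\otimes V\to F(c\otimes V)$ such that $\beta\circ(\id\otimes v)=F(\id\otimes v)$ for all $v\in V$. It is natural in $c$, $V$, and $F$, and compatible with composition of functors. It is unitary if $F$ is a $\W$-functor.

{\it (ii)} If $c$ is a generator, every $\End(c)$-equivariant morphism $f:F(c)\to G(c)$ extends uniquely to a natural transformation $F\Rightarrow G$. The extension is invertible if $f$ is, and it is unitary if $f$ is unitary and $F,G$ are $\W$-functors.
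\end{lem}

\begin{proof}
{\it (i)} We may assume that $D$ is a category of modules. Let $(e_i)$ be an orthonormal basis of $V$, and let $\iota_i=\id\otimes e_i$. Ultraweakly continuous linear maps are bounded, so there is a common bound $L\ge1$ for $F$ on the hom-spaces between $c$ and $c\otimes V$. Given finitely many $\xi_i\in F(c)$, put $\eta_i=F(\iota_i)\xi_i$. Then $L^{-1}\|\xi_i\|\le\|\eta_i\|\le L\|\xi_i\|$. Applying $F$ to diagonal sign changes of $V$ gives
\[
\textstyle L^{-1}\|\sum\eta_i\|\le\|\sum\varepsilon_i\eta_i\|\le L\|\sum\eta_i\|\qquad(\varepsilon_i=\pm1).
\]
The average of $\|\sum\varepsilon_i\eta_i\|^2$ over all signs is $\sum\|\eta_i\|^2$. So $\beta:\sum\xi_i\otimes e_i\mapsto\sum\eta_i$ is bounded and bounded below. Its range is dense because $\sum F(\iota_i)F(\iota_i^*)=1$ ultraweakly. The formula for general $v$ follows by linearity and boundedness. Uniqueness and the compatibilities are checked after composing with the maps $\id\otimes v$, whose ranges are total. If $F$ preserves $*$, the $F(\iota_i)$ are isometries with orthogonal ranges, so $\beta$ is unitary.

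{\it (ii)} By {\it (i)}, the component at $c\otimes V$ has to be $\beta(f\otimes1)\beta^{-1}$. If $x:c\otimes V\to c\otimes V'$ has matrix entries $x_{ij}\in\End(c)$, then $\beta^{-1}F(x)\beta$ has entries $F(x_{ij})$, and likewise for $G$. So these components are natural. They extend uniquely to summands of multiples of $c$, that is, to all of $C$. The last two claims follow from the formula.
\end{proof}

\begin{defn}\label{def:rep}
For a representation $\Phi$, we abbreviate $\Phi(X)(m)$ to $X\cdot m$, and use the same notation when $m$ is a morphism. A \emph{transformation} $\Theta:\Phi\Rightarrow\Psi$ consists of $\W$-functors $\Theta_A:\Phi(A)\to\Psi(A)$ and natural isomorphisms
\[
\sigma_X:\Psi(X)\circ\Theta_A\Rightarrow\Theta_B\circ\Phi(X)\qquad(X\in\Bim(B,A)),
\]
natural in $X$ and compatible with composition and units. It is an equivalence if all the $\Theta_A$ are. A \emph{modification} is a family of natural transformations $\Theta_A\Rightarrow\Theta'_A$ commuting with the $\sigma_X$.

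A continuous representation is \emph{unitary} if it preserves $*$ and its coherence isomorphisms are unitary. A transformation is \emph{unitary} if the $\sigma_X$ are unitary.
\end{defn}

Amplifications are continuous, unitary, and non-degenerate, because $\Amp_N(X)$ is fusion with the bimodule $X\otimes L^2N$.

By Lemma~\ref{lem:continuous}{\it (i)}, a continuous representation preserves multiples and summands of bimodules. Non-degeneracy can therefore be tested on the \emph{coarse bimodules}
\begin{equation}\label{eq:coarse}
\Omega_{B,A}:={}_BL^2B\otimes L^2A_A .
\end{equation}
Note that $\Omega_{B,R}\boxtimes_R\Omega_{R,A}\cong\Omega_{B,A}\otimes L^2R$ is a non-zero multiple of $\Omega_{B,A}$.

\begin{lem}\label{lem:test}
Fix $R\in S$. A continuous representation $\Phi$ is non-degenerate if and only if $\Phi(\Omega_{R,A})$ is faithful and $\Phi(\Omega_{A,R})$ is dominant for all $A\in S$.
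\end{lem}

\begin{proof}
Coarse bimodules are faithful and dominant, which gives one direction. Conversely, let ${}_BX_A$ be faithful. Then $L^2A_A$ is a summand of a multiple of $X_A$, so $\Omega_{R,A}$ is a summand of a multiple of $L^2R\otimes X=\Omega_{R,B}\boxtimes_BX$. Hence $\Phi(\Omega_{R,B})\circ\Phi(X)$ is faithful, and so is $\Phi(X)$. For dominant $X$, use $X\boxtimes_A\Omega_{A,R}$ in the same way.
\end{proof}

\section{Vectors and their endomorphisms}

Let $\Phi$ be a continuous representation. We shall recover $N^{\op}$ as the endomorphism algebra of an object of the following kind.

\begin{defn}\label{def:vector}
A \emph{vector} of $\Phi$ is a transformation $d:\Mod\Rightarrow\Phi$ whose components are only required to be continuous functors. Thus it consists of continuous functors $d:A\mods\to\Phi(A)$, for $A\in S$, and isomorphisms
\[
s_{X,H}:X\cdot d(H)\to d(X\boxtimes_AH),
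\]
natural in $X$ and $H$, and compatible with composition and units. Morphisms of vectors are modifications. A vector is \emph{unitary} if it is a unitary transformation.
\end{defn}

If $d$ is a vector and $V$ is a Hilbert space, then $d\otimes V$ is a vector, and $\id\otimes v:d\to d\otimes V$ and $\id\otimes v^*:d\otimes V\to d$ are morphisms of vectors. An object $m\in\Phi(A)$ defines a vector $d^m$ by
\[
d^m(H'):=(H'\otimes L^2A_A)\cdot m\qquad(H'\in B\mods),
\]
with $s$ given by the coherence isomorphisms of $\Phi$. This construction is functorial in $m$, and we write $d^x$ for its value on a morphism $x$.

Now let $d$ be any vector and let $H\in A\mods$. Since $(H'\otimes L^2A)\boxtimes_AH=H'\otimes H$ is a multiple of $H'$, we have isomorphisms
\begin{equation}\label{eq:t}
t_{H'}:\ (H'\otimes L^2A)\cdot d(H)\xrightarrow{\ s\ }d(H'\otimes H)\xrightarrow{\ \beta^{-1}\ }d(H')\otimes H .
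\end{equation}

\begin{lem}\label{lem:delta}
The maps \eqref{eq:t} form an isomorphism of vectors $t:d^{\,d(H)}\to d\otimes H$. The homomorphism
\[
\delta_H:\End(d(H))\to\End(d\otimes H),\qquad x\mapsto t\,d^{\,x}\,t^{-1},
\]
has the following properties:
\begin{itemize}\setlength{\itemsep}{-1mm}
\item[(a)] $\delta_H(d(e))=1\otimes e$ for $e\in\End_A(H)$;
\item[(b)] $\delta_H(x)$ commutes with $1\otimes a$ for all $x$ and all $a\in A$;
\item[(c)] $\delta_H(q_H)=q\otimes1$ for $q\in\End(d)$.
\end{itemize}
\end{lem}

\begin{proof}
The maps $t_{H'}$ are natural in $H'$ because $s$ is natural in the bimodule and $\beta$ is natural in the object. Let $Y$ be a bimodule. The composition axiom for $s$ says that the first arrow of \eqref{eq:t} is compatible with the action of $Y$. So is the second, since $\beta$ commutes with the natural transformation $s_{Y,-}:Y\cdot d(-)\Rightarrow d(Y\boxtimes-)$. Thus $t$ is an isomorphism of vectors.

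Property (a) is naturality of $s$ in $H$ and of $\beta$ in $V$. For (b), left multiplication by $a$ on $L^2A$ is an endomorphism of the bimodule $H'\otimes L^2A_A$. Its image under $\Phi$ is a natural transformation, so commutes with $(H'\otimes L^2A)\cdot x$. By naturality of $s$ and $\beta$, the map $t_{H'}$ carries it to $1\otimes a$. For (c), $q$ commutes with $s$ by definition, and with $\beta$ by Lemma~\ref{lem:continuous}{\it (i)}.
\end{proof}

\begin{prop}\label{prop:splitting}
Let $\Phi$ be continuous and non-degenerate, and let $d$ be a vector of $\Phi$. Then $Q:=\End(d)$ admits an involution making it a von Neumann algebra, such that for all $A\in S$ and $H\in A\mods$ the map $q\otimes e\mapsto q_H\,d(e)$ extends to an algebra isomorphism
\[
Q\ot\End_A(H)\longrightarrow\End(d(H)).
\]
If $\Phi$ and $d$ are unitary, these can be taken to be $*$-isomorphisms.
\end{prop}

\begin{proof}
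Fix $R\in S$, and let $L={}_RL^2R$. Identify $\Phi(R)$ with a category of modules, and let $\cH$ be the Hilbert space underlying $d(L)$. The component of $\delta_H$ at $L$ is
\[
\delta_H^L:\End(d(H))\to B(\cH\otimes H),\qquad x\mapsto t_L\,(\Omega_{R,A}\cdot x)\,t_L^{-1}.
\]
The map $x\mapsto\Omega_{R,A}\cdot x$ is a normal unital $*$-homomorphism, and it is injective by non-degeneracy. So $\delta_H^L$ is injective, and its image $P_H$ is similar to a von Neumann algebra.

If $q\in Q$ and $q_L=0$, then $q_H=0$ for all $H$, by (c) and injectivity. We may therefore identify $Q$ with a subalgebra of $B(\cH)$ via $q\mapsto q_L$. Put $E_H=\End_A(H)$, the commutant of $A$ on $H$. By Lemma~\ref{lem:delta},
\[
Q\otimes1\subset P_H,\qquad 1\otimes E_H\subset P_H,\qquad P_H\subset B(\cH)\ot E_H .
\]
For $v,w\in H$, the composite $(\id\otimes v^*)\,\delta_H(x)\,(\id\otimes w)$ is an endomorphism of the vector $d$. So the slices of $P_H$ by vector functionals lie in $Q$. It follows that
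\[
Q=\{q\in B(\cH):q\otimes1\in P_L\}.
\]
In particular $Q$ is ultraweakly closed, and so it contains all the slices of every $P_H$.

By Lemma~\ref{lem:technical} below, applied to $P_L$, the algebra $Q$ is similar to a von Neumann algebra. Give it the resulting involution. Lemma~\ref{lem:slice} now shows that $P_H=Q\ot E_H$ for every $H$. The inverse of $\delta_H^L$ is the required isomorphism, by (a) and (c).

If $\Phi$ and $d$ are unitary, then $t_L$ is unitary. So $\delta_H^L$ is a $*$-homomorphism, $Q$ is already self-adjoint, and no similarity is needed.
\end{proof}

\subsection*{A technical lemma on similarities}

The following lemma completes the proof of Proposition~\ref{prop:splitting}. The algebra $E$ may have a centre, and there is no separability assumption.

\begin{lem}\label{lem:technical}
Let $E$ be a von Neumann algebra on $K\ne0$, and let $P\subset B(\cH)\ot E$ be an algebra similar to a von Neumann algebra. Assume that $1\otimes E\subset P$, and that all slices of elements of $P$ lie in $Q:=\{q\in B(\cH):q\otimes1\in P\}$. Then $Q$ is similar to a von Neumann algebra.
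\end{lem}

\begin{proof}
Fix a normal state $\omega$ on $B(K)$, and a positive invertible operator $k$ such that $k^{1/2}Pk^{-1/2}$ is a von Neumann algebra. On $\cH\otimes K^{\otimes n}$, subscripts indicate the copies of $K$ on which an operator acts, in addition to $\cH$. Let
\[
P^{(n)}:=P\ot E\ot\cdots\ot E\subset B(\cH\otimes K^{\otimes n}).
\]
Slicing the last copy of $K$ maps $P^{(n)}$ to $P^{(n-1)}$.\medskip

\noindent\underline{Several involutions:}\,
For $x\in P$, the slices of $x_2$ over the second copy of $K$ lie in $Q\otimes1\subset P$. So $x_2\in P^{(2)}$ by Lemma~\ref{lem:slice}. Now $P^{(n)}$ is generated by the $x_1$, for $x\in P$, and the $n$ copies of $E$. It is therefore invariant under permutations of the copies of $K$. Hence, for each $i\le n$, the involution
\[
x^{\#i}:=k_i^{-1}x^*k_i
\]
makes $P^{(n)}$ a von Neumann algebra. An element $h$ is $\#i$-positive if and only if $k_ih\ge0$.

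Apply Theorem~\ref{thm:Okayasu} to the identity map $(P^{(2)},\#2)\to(P^{(2)},\#1)$, and put $h=r^{-2}$. Then $h\in P^{(2)}$ is $\#1$-positive and invertible, and $x^{\#2}=h^{-1}x^{\#1}h$. Checking on generators, we get
\begin{equation}\label{eq:ij}
x^{\#j}=h_{ij}^{-1}\,x^{\#i}\,h_{ij}\qquad(x\in P^{(n)},\ i<j\le n).
\end{equation}

\noindent\underline{Removing a cocycle:}\,
By \eqref{eq:ij}, $h_{12}h_{23}=c\,h_{13}$ for an invertible central element $c\in P^{(3)}$. The element $h_{23}$ is $\#2$-positive. Writing it as $y^{\#2}y$, we see that $h_{12}h_{23}=y^{\#1}h_{12}\,y$ is $\#1$-positive. So is $h_{13}$, and these two elements commute. Hence $c$ is $\#1$-positive. Let $a=\log c$.

The elements $c_{ijl}$ are central in $P^{(4)}$ and have positive spectrum. Computing $h_{12}h_{23}h_{34}$ in two ways gives $c_{123}c_{134}=c_{234}c_{124}$, and so
\[
a_{123}+a_{134}=a_{234}+a_{124}.
\]
Let $b\in P^{(2)}$ be the slice of $a$ by $\omega$ over the last copy of $K$. It is central and $\#1$-self-adjoint. Slicing the previous equation gives $a+b_{13}=b_{23}+b_{12}$. Replacing $h$ by $he^{-b}$ preserves positivity and \eqref{eq:ij}, and achieves
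\begin{equation}\label{eq:cocycle}
h_{12}h_{23}=h_{13}.
\end{equation}

\noindent\underline{An involution on $Q$:}\,
Let $g\in P$ be the slice of $h$ by $\omega$ over the second copy of $K$. Then $\ell:=kg$ is positive and invertible, being the slice of $k_1h$. So $g$ is invertible in $P$. Slicing \eqref{eq:cocycle} gives $hg_2=g_1$. For $q\in Q$, put
\[
y:=\ell^{-1}(q^*\otimes1)\,\ell=g^{-1}k^{-1}(q\otimes 1)^*k\,g\ \in P .
\]
Viewing $q$ as an element of $P^{(2)}$, equation \eqref{eq:ij} gives
\[
y_2=g_2^{-1}q^{\#2}g_2=(hg_2)^{-1}q^{\#1}(hg_2)=g_1^{-1}q^{\#1}g_1=y_1 .
\]
Slicing once more, $y=q'\otimes1$ for some $q'\in Q$. Thus $\ell(q'\otimes1)=(q^*\otimes1)\ell$. The slice $\ell_0=(\id\otimes\omega)(\ell)$ is positive and invertible, does not depend on $q$, and satisfies $\ell_0q'=q^*\ell_0$. So the ultraweakly closed unital algebra $\ell_0^{1/2}Q\,\ell_0^{-1/2}$ is self-adjoint.
\end{proof}

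\section{The classification of non-degenerate representations}

The exterior tensor product of bimodules is compatible with Connes fusion. A bimodule $K\in\Bim(N',N)$ therefore defines a unitary transformation
\[
\Theta^K:\Amp_N\Rightarrow\Amp_{N'},
\]
whose component at $A$ is fusion with $L^2A\otimes K$. Its coherence $\sigma_X$ identifies both composites with fusion with $X\otimes K$. This makes $N\mapsto\Amp_N$ into a $2$-functor $\Amp:\vN\to\Rep_S$. The next two lemmas translate questions about transformations into questions about vectors.

\begin{lem}\label{lem:extend}
Let $\Psi$ be a continuous representation. Let $\Theta_A:(A\ot N)\mods\to\Psi(A)$ be $\W$-functors, for $A\in S$, and put $d(H):=\Theta_A(H\otimes L^2N)$. Restriction gives a bijection between the ways of making $\Theta$ a transformation $\Amp_N\Rightarrow\Psi$, and the ways of making $d$ a vector on which $N^{\op}$ acts by endomorphisms. Under this bijection, modifications correspond to $N^{\op}$-equivariant morphisms of vectors, and unitary transformations to unitary vectors.
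\end{lem}

\begin{proof}
The module $L^2A\otimes L^2N$ is a generator with endomorphism algebra $A^{\op}\ot N^{\op}$. Suppose that $s$ makes $d$ a vector as in the statement. Then $s_{X,L^2A}$ is an isomorphism between the values of $\Psi(X)\circ\Theta_A$ and $\Theta_B\circ\Amp_N(X)$ on this generator. It is equivariant for $A^{\op}$ and for $N^{\op}$, hence for $A^{\op}\ot N^{\op}$. By Lemma~\ref{lem:continuous}{\it (ii)} it extends uniquely to a natural isomorphism $\sigma_X$, which is unitary if $s$ is.

The component of $\sigma_X$ at $H\otimes L^2N$ is $s_{X,H}$, since both are natural in $H$ and they agree for $H=L^2A$. Naturality in $X$ and the composition and unit axioms are equalities of natural transformations. They hold on the generator, hence everywhere. The same extension argument applies to modifications.
\end{proof}

\begin{lem}\label{lem:vectors}
The functor $K\mapsto(-\otimes K)$ is an equivalence from $N\mods$ to the category of vectors of $\Amp_N$.
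\end{lem}

\begin{proof}
It is enough to check full faithfulness on endomorphism algebras, since the functor preserves finite direct sums. For $d=-\otimes K$, the map \eqref{eq:t} is the flip $H'\otimes(H\otimes K)\to(H'\otimes K)\otimes H$. Let $q\in\End(d)$. By Lemma~\ref{lem:delta}(c), the operator $1\otimes q_H$ on $H'\otimes H\otimes K$ equals $q_{H'}$ acting on the first and third factors. So $q_H=1\otimes f$, for a unique $f\in\End_N(K)$ that is independent of $H$.

For $m\in(A\ot N)\mods$, the vector $d^m$ is $-\otimes{}_Nm$. An arbitrary vector $d$ is a retract of $d\otimes H\cong d^{\,d(H)}$, for any $H\neq0$, so it is a retract of a vector in the image. Bounded idempotents in $N\mods$ have closed range and so split. Hence the functor is essentially surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\underline{$\Amp$ is an equivalence on hom-categories:}\,
The vector associated to $\Theta^K$ is $-\otimes K$, with $N^{\op}$ acting on $K$. By Lemmas~\ref{lem:extend} and~\ref{lem:vectors}, the functor $K\mapsto\Theta^K$ is fully faithful.

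Let $\Theta:\Amp_N\Rightarrow\Amp_{N'}$ be a transformation, with associated vector $d$. By Lemma~\ref{lem:vectors}, there are an $N'$-module $K$ and an isomorphism $u:d\to-\otimes K$, and the action of $N^{\op}$ on $d$ becomes a unital homomorphism $\pi:N^{\op}\to\End_{N'}(K)$. Take a non-zero module $H\in A\mods$. Then
\[
1\otimes\pi(n)=u_H\,\Theta_A(1\otimes n)\,u_H^{-1},
\]
and $n\mapsto\Theta_A(1\otimes n)$ is a normal $*$-homomorphism. So $\pi$ is ultraweakly continuous, and $\ell=(u_Hu_H^*)^{-1}$ satisfies $\ell\,(1\otimes\pi(n^*))=(1\otimes\pi(n))^*\,\ell$. Slicing over $H$ by a normal state gives a positive invertible $\ell_0\in\End_{N'}(K)$ with $\ell_0\pi(n^*)=\pi(n)^*\ell_0$. Replacing $u$ by $(1\otimes\ell_0^{1/2})u$, we may assume that $\pi$ is a normal $*$-homomorphism. Then $K$ is a bimodule, and $\Theta\cong\Theta^K$ by Lemma~\ref{lem:extend}.\medskip

\noindent\underline{$\Amp$ is essentially surjective:}\,
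Let $\Phi\in\Rep_S$. Pick $R\in S$ and a generator $m\in\Phi(R)$, and let $d=d^m$. By non-degeneracy, $d(L^2A)=\Omega_{A,R}\cdot m$ generates $\Phi(A)$ for every $A\in S$. Let $N=\End(d)^{\op}$, with the involution from Proposition~\ref{prop:splitting}. That proposition gives algebra isomorphisms
\[
\rho_A:\ \End(L^2A\otimes L^2N)=A^{\op}\ot N^{\op}\longrightarrow\End(d(L^2A)).
\]
Write $\rho_A=\Ad(r_A)\circ\theta_A$ as in Theorem~\ref{thm:Okayasu}. By Theorem~\ref{thm:HNP}{\it (ii)}, $\theta_A$ extends to an equivalence of $\W$-categories
\[
\Theta_A:(A\ot N)\mods\to\Phi(A).
\]
The map $r_A:\Theta_A(L^2A\otimes L^2N)\to d(L^2A)$ is $A^{\op}$-equivariant. By Lemma~\ref{lem:continuous}{\it (ii)}, it extends to a natural isomorphism $\Theta_A(-\otimes L^2N)\cong d$ of functors on $A\mods$. This isomorphism is $N^{\op}$-equivariant, because it is so on the generator. Transport the coherences $s$ of $d$ along it. Lemma~\ref{lem:extend} then makes $\Theta$ a transformation $\Amp_N\Rightarrow\Phi$, and its components are equivalences.\medskip

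\noindent\underline{The involutions:}\,
If $\Phi$ is unitary, then so is $d^m$, and we may take $r_A=1$. The resulting equivalence $\Theta$ is unitary. Since the $\Theta^K$ are unitary, $\Amp$ is also an equivalence onto the unitary sub-bicategory. Finally, $N\mapsto\Amp_N(A)$ is the composite of $A\ot-:\vN\to\vN$ with $\Mod$. The first is bi-involutive via $J\otimes 1:L^2A\otimes\overline K\cong\overline{L^2A\otimes K}$, and the second by Theorem~\ref{thm:HNP}{\it (i)}.
\end{proof}

\section{Uniqueness of the equivalence}

Complex conjugation $C\mapsto\overline C$ is an autoequivalence of $\WCat$ that is antilinear on $2$-morphisms. We write $\overline\Phi$ for its composite with a representation $\Phi$.

\begin{lem}\label{lem:automatic}
If $\Phi$ is bijective on $2$-morphisms, then one of $\Phi$ and $\overline\Phi$ is continuous and non-degenerate.
\end{lem}

\begin{proof}
\underline{Additivity:}\,
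The object $\Phi(0)$ has only one endomorphism, so it is zero. Hence $\Phi$ preserves zero $2$-morphisms. Let $\iota_1,\iota_2$ be the inclusions into $X_1\oplus X_2$. By fullness, $\sum_j\Phi(\iota_j)\Phi(\iota_j^*)=\Phi(f)$ for some $f$. Then $\Phi(f\iota_j)=\Phi(\iota_j)$, so $f\iota_j=\iota_j$ and $f=\id$. Thus $\Phi$ preserves finite biproducts, and is therefore additive on $2$-morphisms.\medskip

\noindent\underline{Linearity:}\,
The algebra $\End(X\otimes\ell^2)=\End(X)\ot B(\ell^2)$ has no non-zero finite dimensional direct summand. This property depends only on the underlying ring, so by Theorem~\ref{thm:Kaplansky}, $\Phi$ is $\mathbb R$-linear on it. Every hom-space is a corner of such an algebra, so $\Phi$ is $\mathbb R$-linear.

For $A\in S$, the $2$-functor $\Phi$ induces a ring isomorphism $Z(A)=\End(L^2A)\to Z(\Phi(A))$. Let $u_A\in Z(A)$ be the preimage of $i$. For any ${}_BX_A$, the actions of $u_B$ and of $u_A$ on $X$ are both sent to $i\cdot\id_{\Phi(X)}$, so they are equal. Taking $X=\Omega_{B,A}$ gives $u_B\otimes1=1\otimes u_A$. Hence all the $u_A$ are equal to a single scalar $u$, and $u^2=-1$. We then have $\Phi(uf)=i\Phi(f)$ for every $2$-morphism $f$. So $\Phi$ or $\overline\Phi$ is linear. Assume that $\Phi$ is.\medskip

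\noindent\underline{Continuity and non-degeneracy:}\,
By Theorem~\ref{thm:Okayasu}, $\Phi$ is ultraweakly continuous on endomorphism algebras, hence on their corners. The conditions \eqref{eq:faithful} involve only horizontal composition and the vanishing of $2$-morphisms. They are therefore preserved by $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:automatic} and Theorem~\ref{thm:A}, one of $\Phi$ and $\overline\Phi$ is equivalent to $\Amp_N$, for an algebra $N$ that is unique up to Morita equivalence. The two cases exclude each other, since equivalences of representations preserve linearity. By the commutation theorem,
\[
\End(X\otimes L^2N)=\End(X)\ot Z(N).
\]
So $\Amp_N$ is bijective on $2$-morphisms if and only if $N$ is a factor.

If $N$ is of type I, it is Morita equivalent to $\C$. Then $\Amp_N\simeq\Mod$, which is an equivalence on hom-categories. Conversely, suppose that $\Amp_N$ is an equivalence on hom-categories, and let $A\in S$. The coarse bimodule over $A\ot N$ is then of the form $X\otimes L^2N$. Restricting the actions to $N$, we see that ${}_NL^2N_N$ is a summand of a multiple of $\Omega_{N,N}$. So the factor $N\ot N^{\op}$ has a normal irreducible representation on $L^2N$. It is therefore of type I, and so is $N$.
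\end{proof}

\begin{cor}\label{cor:Morita}
Let $A$ and $B$ be non-zero von Neumann algebras. Every linear monoidal equivalence $\Bim(A)\to\Bim(B)$ is monoidally isomorphic to
\[
X\mapsto U\boxtimes_AX\boxtimes_A\overline U
\]
for an invertible bimodule ${}_BU_A$, which is unique up to isomorphism. Without the assumption of linearity, $\Bim(A)$ and $\Bim(B)$ are monoidally equivalent if and only if $B$ is Morita equivalent to $A$ or to $\overline A$.
\end{cor}

\begin{proof}
A monoidal equivalence $F:\Bim(A)\to\Bim(B)$ defines a representation $\Phi$ of $\vN_{\{A\}}$ on $B\mods$. By Theorem~\ref{thm:B}, $\Phi$ is equivalent to $\Mod$ or to $\overline\Mod$, and it is the former if $F$ is linear. An equivalence $\Mod\Rightarrow\Phi$ is the same as an invertible bimodule $U$ together with a monoidal isomorphism $F\cong U\boxtimes-\boxtimes\overline U$. Two of these differ by a self-equivalence of $\Mod=\Amp_\C$, which is isomorphic to the identity by Theorem~\ref{thm:A}. For the last statement, note that $\overline{A\mods}\simeq\overline A\mods$, and that complex conjugation is an antilinear monoidal equivalence $\Bim(A)\to\Bim(\overline A)$.
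\end{proof}

For example, the linear monoidal autoequivalences of $\Bim(A)$, up to isomorphism, form the Picard group of $A$. The bimodule categories of the hyperfinite factors of types $\mathrm{II}_1$ and $\mathrm{III}_1$ are not monoidally equivalent.

\begin{rem}
Let $\kappa$ be a regular uncountable cardinal. Theorems~\ref{thm:A} and~\ref{thm:B} hold, with the same proofs, for the bicategories $\vN_{<\kappa}$ and $\WCat_{<\kappa}$ of \cite[\S7]{HNP24}. Indeed, every multiplicity space in the proofs can be taken $\kappa$-separable, and the algebra $N^{\op}$ acts faithfully on the $\kappa$-separable space $\cH$. In particular, Corollary~\ref{cor:Morita} holds for separable bimodules over algebras with separable predual.
\end{rem}

\section{Singular representations}\label{sec:singular}

Let $\Phi$ be a continuous representation. A \emph{subrepresentation} $\Phi'\subset\Phi$ is a family of full subcategories $\Phi'(A)\subset\Phi(A)$, closed under direct sums and summands, and preserved by the functors $\Phi(X)$. Each $\Phi'(A)$ is an orthogonal direct summand of $\Phi(A)$ \cite[\S3]{HNP24}. The complements $\Phi'(A)^\perp$ form the \emph{quotient} $\Phi/\Phi'$, in which $X$ acts by $\Phi(X)$ followed by the orthogonal projection. Subrepresentations and quotients are continuous, and they are unitary if $\Phi$ is.

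\begin{proof}[Proof of Theorem~\ref{thm:C}{\it (i)}]
Fix $R\in S$. Let $\Phi_1(A)$ be the subcategory generated by the image of $\Phi(\Omega_{A,R})$, and let $\Phi_s(A)$ consist of the objects killed by $\Phi(\Omega_{R,A})$. For any ${}_BX_A$, the bimodule $X\boxtimes\Omega_{A,R}$ is a summand of a multiple of $\Omega_{B,R}$, and $\Omega_{R,B}\boxtimes X$ is a summand of a multiple of $\Omega_{R,A}$. So $\Phi_1$ and $\Phi_s$ are subrepresentations. Since $\Omega_{B,A}$ is a summand of $\Omega_{B,R}\boxtimes\Omega_{R,A}$, both $\Phi_s$ and $\Phi/\Phi_1$ are singular. Put $\Phi_0=\Phi_1\cap\Phi_s$.

We apply Lemma~\ref{lem:test} to $\Phi_1/\Phi_0$. If $m\in\Phi_1(A)$ and $\Omega_{R,A}\cdot m\in\Phi_0(R)$, then $\Omega_{R,R}\boxtimes\Omega_{R,A}$ kills $m$, so $m\in\Phi_0(A)$. This is the faithfulness condition. For $m\in\Phi(R)$, the object $\Omega_{A,R}\cdot m$ is a summand of $\Omega_{A,R}\cdot(\Omega_{R,R}\cdot m)$, and $\Omega_{R,R}\cdot m\in\Phi_1(R)$. This gives the dominance condition. So $\Phi_1/\Phi_0$ is equivalent to an amplification, by Theorem~\ref{thm:A}.

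If $\Phi$ is bi-involutive, then $\langle\Omega_{A,R}\cdot m',m\rangle\cong\langle m',\Omega_{R,A}\cdot m\rangle$. Hence $\Phi_s(A)=\Phi_1(A)^\perp$. So $\Phi_0=0$ and $\Phi=\Phi_1\boxplus\Phi_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}{\it (ii)}]
Take $R=\C$ above, and let $B$ be a factor. The composite $\Phi(\Omega_{\C,B})\circ\Phi(\Omega_{B,\C})$ is a non-zero multiple of $\id_{\Phi(\C)}$, so both functors are non-zero. Since $Z(\Phi(B))=\C$, the first is faithful and the second is dominant, by \eqref{eq:faithful}. Thus $\Phi_s$ and $\Phi/\Phi_1$ vanish on all factors.

We claim that a continuous representation $\Psi$ that vanishes on all factors is zero. Let $A\in S$, let $p\in A$ be a non-zero $\sigma$-finite projection with central support $z(p)$, and let $\varphi$ be a faithful normal state on $pAp$. The crossed product
\[
B:=(pAp,\varphi)^{\ot\,\mathbb F_2}\rtimes\mathbb F_2
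\]
by the Bernoulli shift is a factor, because $\mathbb F_2$ has infinite non-trivial conjugacy classes and the shift is ergodic. It contains $pAp$ with a faithful normal conditional expectation, so $L^2(pAp)\subset L^2B$ as $pAp$-bimodules. Put $X=L^2B\boxtimes_{pAp}pL^2A$. Then $\overline X\boxtimes_BX$ contains $L^2Ap\boxtimes_{pAp}pL^2A\cong z(p)L^2A$. Since $\Psi(B)=0$, it follows that $\Psi$ kills $z(p)\in\End(L^2A)$. These projections increase to $1$, so $\id_{\Psi(A)}=0$ by continuity. This proves the claim.

Hence $\Phi_0=0$ and $\Phi_1=\Phi$, and $\Phi\simeq\Amp_N$. Finally $Z(N)=Z(\Phi(\C))=\C$.
\end{proof}

There is a similar statement for a single algebra, which applies to the hyperfinite $\mathrm{II}_1$ factor.

\begin{cor}
Let $A$ and $B$ be factors, with $A$ Morita equivalent to $A\ot A$. A continuous monoidal functor $\Bim(A)\to\Bim(B)$ exists if and only if $B$ is Morita equivalent to $A\ot B$.
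\end{cor}

\begin{proof}
Let $\Phi$ be such a functor. Let $X_1$ and $X_2$ be $L^2(A\ot A)$, with $A$ acting on the right through the first and the second tensor factor, respectively. Using the Morita equivalence, we view them as objects of $\Bim(A)$. Each $\overline{X_j}\boxtimes X_j$ is a non-zero multiple of $L^2A$, so $\Phi(X_j)$ and $\Phi(\overline{X_j})$ are non-zero. As $B$ is a factor, they are faithful and dominant. So is their composite $\Phi(\overline{X_1}\boxtimes X_2)=\Phi(\Omega_{A,A})$. By Lemma~\ref{lem:test} and Theorem~\ref{thm:A}, $B$ is Morita equivalent to some $A\ot N$, hence to $A\ot B$. For the converse, use $\Amp_B$.
\end{proof}

It remains to construct a singular representation. We need the following form of the mean ergodic theorem of Kov\'acs and Sz\H ucs \cite{KS66}, for which we include a proof. Let $P$ be a von Neumann algebra, and let $G$ be a group of unitaries in $P$. It acts on $P$ and on $L^2P$ by conjugation. Let $Q=G'\cap P$, and let $z$ be the supremum of the supports of the $G$-invariant normal positive functionals on $P$. These supports lie in $Q$ and are permuted by the unitaries of $Q$, so $z\in Z(Q)$.

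\begin{lem}\label{lem:fixed}
The fixed subspace $(L^2P)^G$, with the restricted modular conjugation and positive cone, is a standard form of $zQ$.
\end{lem}

\begin{proof}
The left and right vector functionals of a fixed vector are invariant. So $(L^2P)^G\subset zL^2(P)z=L^2(zPz)$, and we may assume $z=1$.

Choose a maximal family of non-zero invariant normal positive functionals $\varphi_i$ with orthogonal supports $p_i\in Q$. If $p=1-\sum p_i$ were non-zero, we would have $\psi(p)\neq0$ for some invariant $\psi$, and could add $\psi(p\cdot p)$ to the family. So $\varphi=\sum\varphi_i$ is a faithful normal invariant weight, and it is semifinite on $Q$. By invariance, $G$ lies in the centraliser of $\varphi$, so the modular group preserves $Q$. By Takesaki's theorem \cite{Tak72}, the closure of $\Lambda_\varphi(\mathfrak n_\varphi\cap Q)$ in $L^2P$ is then $L^2Q$, compatibly with the modular conjugations. The cone of $L^2Q$ lies in that of $L^2P$. By self-duality, it equals the intersection of the latter with $L^2Q$.

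For $u\in G$ and $x\in\mathfrak n_\varphi$, we have $u\Lambda_\varphi(x)u^*=\Lambda_\varphi(uxu^*)$. So $L^2Q\subset(L^2P)^G$. Conversely, the projection $\xi$ of $\Lambda_\varphi(x)$ onto $(L^2P)^G$ is a norm limit of vectors $\Lambda_\varphi(x_n)$, where the $x_n$ are convex combinations of the $uxu^*$. Let $y$ be an ultraweak cluster point of $(x_n)$. Since $\Lambda_\varphi$ has closed graph, $y\in\mathfrak n_\varphi$ and $\Lambda_\varphi(y)=\xi$. Since $\xi$ is fixed and $\Lambda_\varphi$ is injective, $y\in Q$. So $\xi\in L^2Q$.
\end{proof}

By uniqueness of the standard form \cite{Haa75}, there is a unique $Q$-linear unitary
\begin{equation}\label{eq:fixed}
L^2(zQ)\cong(L^2P)^G
\end{equation}
that preserves the modular conjugations and the cones. Let $p\in Q$ be a projection. The fixed subspace of $L^2(pPp)$ is $p(L^2P)^Gp$, which is a standard form of $pzQp$. So the projection associated to $pPp$ is $pz$, and \eqref{eq:fixed} is compatible with passing to corners.

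\begin{proof}[Proof of Theorem~\ref{thm:C}{\it (iii)}]
Fix a $\mathrm{II}_1$ factor $N$, and let $G$ be the unitary group of $N^{\op}$. Consider the continuous unitary representation $A\mapsto\Bim(A,N)$, on which bimodules act by fusion on the left.

For $Y\in\Bim(A,N)$, apply the above to $P=\End_A(Y)$ and the image of $G$. Then $Q$ is the algebra of bimodule endomorphisms of $Y$, and we obtain a central projection $z_Y\in Q$. By compatibility with corners, $z_{Y\oplus Y'}=z_Y\oplus z_{Y'}$. As this projection is central, the $z_Y$ are natural in $Y$. So
\[
\Bim(A,N)=\Psi(A)\boxplus\Psi^0(A),
\]
where $z_Y=1$ on $\Psi(A)$ and $z_Y=0$ on $\Psi^0(A)$.

An invariant normal state on $\End_B(X\boxtimes_AY)$ pulls back to one on $\End_A(Y)$, along the unital normal equivariant homomorphism $f\mapsto\id\boxtimes f$. So $\Psi^0$ is a subrepresentation. Let $\Psi$ be the quotient. It is continuous and unitary.\medskip

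\noindent\underline{$\Psi$ is non-zero and singular:}\,
The trace shows that $L^2N\in\Psi(N)$. On the other hand, an invariant normal state on $B(Y)$ has a trace class density commuting with $N^{\op}$. Its eigenspaces would give finite dimensional representations of a $\mathrm{II}_1$ factor, so there is no such state. Hence $\Psi(\C)=0$, and $\Psi$ kills $\Omega_{B,A}=\Omega_{B,\C}\boxtimes\Omega_{\C,A}$.\medskip

\noindent\underline{$\Psi$ is bi-involutive:}\,
For $Y,Y'\in\Bim(A,N)$, let $[Y,Y']$ be the subspace of $G$-fixed vectors in the inner product $\langle{}_AY,{}_AY'\rangle$ of the underlying $A$-modules. Applying \eqref{eq:fixed} to $Y\oplus Y'$ and taking a corner gives unitaries
\[
\langle z_YY,z_{Y'}Y'\rangle_{\Psi(A)}\cong[Y,Y'] .
\]
They intertwine the modular conjugations. They are natural in $Y$ and $Y'$, by $Q$-linearity and compatibility with corners.

The bi-involutive structure of $\Mod$ consists of natural unitaries $\langle X\boxtimes_AY,Y'\rangle\cong\langle Y,\overline X\boxtimes_BY'\rangle$. By naturality they restrict to the $G$-fixed vectors. For $Y\in\Psi(A)$ and $Y'\in\Psi(B)$, we thus obtain natural unitaries
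\[
u_X:\ \langle\Psi(X)Y,Y'\rangle\cong[X\boxtimes_AY,Y']\cong[Y,\overline X\boxtimes_BY']\cong\langle Y,\Psi(\overline X)Y'\rangle .
\]
These define unitaries $\Psi(\overline X)\cong\Psi(X)^\dagger$, natural in $X$. In terms of inner products, the two axioms of a bi-involutive $2$-functor \cite[\S\S4, 7]{HNP24} say that $u_{X'\boxtimes X}$ is the composite of $u_{X'}$ and $u_X$, and that the modular conjugations carry $u_X^{-1}$ to $u_{\overline X}$. Both identities hold for $\Mod$. They therefore hold on the subspaces $[-,-]$.
\end{proof}

\begin{rem}
The representation $\Mod\boxplus\Psi$ of $\vN$ is continuous, bi-involutive, and injective on $2$-morphisms, and it sends $\C$ to $\Hilb$. It is not equivalent to an amplification or to the conjugate of one. So `bijective' cannot be weakened to `injective' in Theorem~\ref{thm:B}.

Neither half of non-degeneracy can be omitted from Theorem~\ref{thm:A}. For $N$ a $\mathrm{II}_1$ factor, the representation $\Phi=\Bim(-,N)$ preserves faithful $1$-morphisms. But $\Phi(\Omega_{N,\C})$ is not dominant, because $L^2N$ is not a summand of a multiple of $\Omega_{N,N}$. The representation $X\mapsto\Phi(\overline X)^\dagger$ preserves dominant $1$-morphisms but not faithful ones.
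\end{rem}

\end{document}
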